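\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newenvironment{restate}[1]{\par\medskip\noindent\textbf{Theorem \ref{#1}.}\ \itshape}{\par\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\TC}{\tau'\text{--}C'(\tfrac12)}

\newcommand{\stMain}{Let $r\geq 64$ be a power of $2$. There is a finite presentation satisfying $\TC$, with all relators of length $r$ or $r+16$, whose group has unsolvable word problem. There is another such presentation whose group has solvable word problem and unsolvable conjugacy problem.}
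\newcommand{\stQuad}{Let $P$ be a finite presentation satisfying $\tau'$, with no relator of length $1$. Suppose that every piece which occurs in two relators of different lengths is a single letter. Then the group presented by $P$ has at most quadratic Dehn function and solvable conjugacy problem.}
\newcommand{\stRect}{There is a rectangular presentation whose group has unsolvable word problem. In particular, the weight test does not imply solvability of the word problem.}
\newcommand{\stReal}{Let $G$ be a group with a rectangular presentation and let $r\geq 64$ be a power of $2$. For some finitely generated free group $F$, the group $G*F$ has a finite presentation without proper powers which satisfies $\TC$ and whose relators have length $r$ or $r+16$.}

\begin{document}

\title[Generalized small cancellation and the word problem]{Generalized small cancellation, non-positive curvature and unsolvable word problems}
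\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blufstein, Minian and Sadofschi Costa proved that a finite presentation satisfying their small cancellation condition $\tau'$, together with $C'(\frac12)$, has quadratic Dehn function and solvable conjugacy problem if all its relators have the same length. They conjectured that the assumption on the lengths is unnecessary. We show that without it even the word problem can be unsolvable, and that two lengths, with ratio arbitrarily close to $1$, suffice for this. Along the way we construct a finite $2$-complex which satisfies the weight test and has unsolvable word problem, disproving a conjecture of Wilton. In the positive direction, we remove the hypothesis $C'(\frac12)$ from their theorem, and we allow relators of different lengths as long as these overlap only in single letters.
\end{abstract}

\maketitle

\section{Introduction}

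Small cancellation theory grew out of Dehn's work on surface groups, and its classical results follow a common pattern. A restriction on the overlaps between relators makes diagrams non-positively curved, and the curvature yields algorithms. For the conditions $C(6)$, $C(4)$--$T(4)$ and $C(3)$--$T(6)$ this is due to Lyndon and Schupp (see \cite[Chapter V]{LS}), and for several weaker conditions to Huck and Rosebrock \cite{HR}. A more flexible notion is the weight test of Gersten \cite{Ger} and Pride \cite{Pri}, which assigns angles to corners but no lengths to edges. Its strict form implies hyperbolicity. Its non-strict form holds for the Baumslag--Solitar groups \cite{McC}, so it gives no polynomial isoperimetric inequality. It does imply non-positive surface curvature in the sense of Wilton, who conjectured that this is enough to solve the word problem \cite[Conjecture 12.11]{Wil}.

In \cite{BMS}, Blufstein, Minian and Sadofschi Costa introduced a condition $\tau'$ in which the angles are dictated by the lengths of the pieces. It holds for the classical metric small cancellation presentations and for two-dimensional Artin groups. They proved that a finite $\TC$ presentation whose relators all have the same length has quadratic Dehn function and solvable conjugacy problem \cite[Theorem 4.2]{BMS}, and they conjectured that the assumption on the lengths can be dropped. In this article we show that both parts of the conjecture fail as soon as a second length is allowed.

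\begin{restate}{ThmMain}\stMain\end{restate}

Thus there are $\TC$ groups whose Dehn function has no recursive upper bound. The other hypothesis of \cite[Theorem 4.2]{BMS} turns out to be superfluous, and the assumption on the lengths can be weakened.

\begin{restate}{ThmQuad}\stQuad\end{restate}

This applies to all finite $\tau'$ presentations with a single relator length, so the two theorems determine how many lengths condition $\tau'$ can tolerate. It also covers every two-dimensional Artin group. For these groups the conclusion is a theorem of Huang and Osajda \cite{HO}, of which \cite{BMS} recovered a part.

The proof of Theorem \ref{ThmMain} has two independent steps. Both concern \emph{rectangular} presentations (Definition \ref{DefRect}), whose $2$-cells are rectangles with opposite sides of possibly different lengths. These presentations satisfy the weight test.

\begin{restate}{ThmRect}\stRect\end{restate}

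This disproves Wilton's conjecture (see Remark \ref{RemWilton}). The closest earlier result we know is the aspherical presentation with unsolvable word problem of Collins and Miller \cite{CM}. Our construction follows the usual scheme of rings of cells around a hub, which goes back to Novikov and Boone, and it uses several copies of the machine as in \cite{SBR}. The new point is an encoding of the memory which keeps short cycles out of the link.

The second step converts rectangular presentations into small cancellation presentations.

\begin{restate}{ThmReal}\stReal\end{restate}

For example, $\BS(1,2)*F$ is a $\TC$ group for some $F$. The proof tiles each rectangle by cells of perimeter $r$ and $r+16$. It uses the duality between line arrangements and tilings by rhombi or by inscribed polygons, due to de Bruijn \cite{dB} and developed in \cite{KS}, to which we add points where the lines bend.

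Section \ref{SecCond} recalls condition $\tau'$ and gives a criterion for it. Theorem \ref{ThmQuad} is proved in Section \ref{SecQuad} and Theorem \ref{ThmRect} in Section \ref{SecRect}. In Section \ref{SecPatch} we construct the tilings, and in Section \ref{SecMain} we deduce the remaining results.

\section{Condition $\tau'$ and inscribed angles}\label{SecCond}

We use the conventions of \cite[Section 2]{BMS}. The relators of a presentation $P=\langle X\mid R\rangle$ are cyclically reduced and pairwise distinct up to cyclic permutation and inversion. We write $R^*$ for the set of cyclic permutations of the relators and their inverses, and $K_P$ for the presentation complex. A \emph{piece} is a common prefix of two distinct elements of $R^*$. Condition $C'(\frac12)$ asks that each piece be shorter than half of every element of $R^*$ in which it occurs.

Disk and annular diagrams may be singular. A diagram is \emph{reduced} if no two faces are mirror images across a common edge. The links of its vertices then map to paths without backtracking in the link of the vertex of $K_P$. A disk diagram with the fewest faces for its boundary label is reduced.

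Suppose that the edges of a combinatorial $2$-complex have positive integer lengths $\ell(e)$, and write $|f|$ for the perimeter of a face $f$. The \emph{inscribed angle} at a corner of $f$ between edges $e$ and $e'$ is
\begin{equation}\label{EqAngle}
\pi\Big(1-\frac{\ell(e)+\ell(e')}{|f|}\Big).
\end{equation}
To explain the name, divide a circle into $|f|$ equal arcs and draw $f$ as an inscribed polygon in which each side $e$ subtends $\ell(e)$ arcs. Then \eqref{EqAngle} is the Euclidean angle at the corner.

\begin{definition}[{\cite[Definition 2.1]{BMS}}]
In a reduced diagram over $P$, erase the interior vertices of degree $2$ and let $\ell(e)$ be the length of the label of $e$. The presentation satisfies $\tau'$ if, in every such diagram, the inscribed angles at each interior vertex add up to at least $2\pi$.
\end{definition}

In \cite{BMS} this inequality is written as $d'_F(v)\leq d(v)-2$.

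Positive angles on the corners of a $2$-complex satisfy the \emph{link condition} if every cycle in the link of a vertex has total angle at least $2\pi$. The same bound then holds for nontrivial closed paths without backtracking. They satisfy the \emph{weight test} if, in addition, the angles of each $n$-gon add up to $(n-2)\pi$.

\begin{lem}\label{LemCriterion}
Let $Y$ be a finite connected $2$-complex with positive integer edge lengths. Suppose that $\ell(e)<|f|/2$ whenever $e$ lies on $f$, and that the inscribed angles satisfy the link condition. Subdivide each edge $e$ into $\ell(e)$ edges and then identify all the vertices. The result is the complex of a presentation of $\pi_1(Y)*F$, with $F$ free of finite rank, which has no proper powers and satisfies $\TC$. The lengths of its relators are the perimeters of the faces of $Y$.
\end{lem}

\begin{proof}
Identifying vertices adds a free factor to the fundamental group, and the new link is the disjoint union of the old ones. All inscribed angles lie in $(0,\pi)$, so the links of $Y$ have no loops and no double edges. Hence the relators are cyclically reduced, and two consecutive letters which meet at a vertex of $Y$ determine the face, the position in it and the direction of reading. It follows that the relators are distinct, that none is a proper power, and that each piece lies within one edge of $Y$. This gives $C'(\frac12)$.

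Consider a reduced diagram. An interior vertex of degree $2$ cannot lie over a vertex of $Y$. So, once these vertices are erased, each edge of the diagram maps onto a subpath of an edge of $Y$. Let $v$ be a remaining interior vertex. If $v$ lies over a vertex of $Y$, its inscribed angles are at least the corresponding ones in $Y$, and the link condition applies. Otherwise $v$ lies over an interior point of an edge $e$. The link of such a point is bipartite, so $v$ has even degree, hence degree at least $4$. The two edges at a corner of a face $f$ at $v$ have total length at most $\ell(e)<|f|/2$. So every angle at $v$ exceeds $\pi/2$, and their sum exceeds $2\pi$.
\end{proof}

\section{Quadratic Dehn function and conjugacy problem}\label{SecQuad}

As in \cite{HR,HO}, we put a non-positively curved metric on each diagram separately.

\begin{thm}\label{ThmQuad}\stQuad\end{thm}

Let $G$ be the group, and let $D$ be a reduced disk or annular diagram with its interior vertices of degree $2$ erased. Boundary edges have $\ell(e)=1$. Realize each face $f$ as an inscribed polygon as in Section \ref{SecCond}, in the circle of radius $1/(2\sin(\pi/|f|))$, so that the chord of a single arc has length $1$. An edge between faces of equal perimeter gets the same Euclidean length from both. By hypothesis every other edge has $\ell(e)=1$, and it gets length $1$.

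No face has just one edge. Such an edge would have $\ell(e)\geq2$, so it would be shared with a face of the same perimeter and the same label, and $D$ would not be reduced. A face with two edges degenerates to a segment. We collapse each of these \emph{digons} by identifying its two edges.

The result is a planar piecewise Euclidean complex $\bar D$, homotopy equivalent to $D$ and with the same vertices. Its cells belong to a finite list of shapes depending only on $P$. Digons have zero angles, so by $\tau'$ the angle sum at each interior vertex of $\bar D$ is at least $2\pi$. Therefore $\bar D$ is locally CAT(0) \cite[Chapter II.5]{BH}.

\begin{proof}[Proof of the bound on the Dehn function]
Let $D$ be a disk diagram with the fewest faces for a word of length $n$. A non-positively curved polyhedral disk of perimeter $L$ has area at most $L^2/4\pi$ (see \cite[\S2]{BZ}). Applying this to the disk components of $\bar D$, we see that $\bar D$ has $O(n^2)$ faces, and hence $O(n^2)$ edges.

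The digons collapsed onto one edge of $\bar D$ form a stack, bounded by edges $e_0,\dots,e_k$ of $D$ with common endpoints. If two of these edges had the same label, we could remove the digons between them and obtain a smaller diagram. The labels are subwords of elements of $R^*$, so $k$ is bounded in terms of $P$. Thus $D$ has $O(n^2)$ faces.
\end{proof}

\begin{proof}[Proof of the solvability of the conjugacy problem]
The word problem is now solvable. Let $u$ and $v$ be cyclically reduced words of length at most $n$ which are nontrivial and conjugate in $G$, but not conjugate in the free group. They bound a reduced annular diagram $D$ \cite[Section V.5]{LS}. Label each edge of $\bar D$ by the label of one of its preimages. The universal cover $Z$ of $\bar D$ is CAT(0), and the labels of its closed edge paths are trivial in $G$.

Any two vertices of $Z$ at distance $d$ are joined by a path of $O(d+1)$ edges, with a constant depending only on $P$. Indeed, triangulate the polygons by diagonals. The barycentric coordinates are uniformly Lipschitz, and at each point one of them is at least $1/3$. So points at a distance below a fixed constant lie in cells with a common vertex, and it suffices to cut a geodesic into such steps.

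For a suitable generator $T$ of the deck group there are vertices $y$ and $y'$, each moved at most $n$ by $T$, such that the paths from $y$ to $Ty$ represent $u$ and those from $y'$ to $Ty'$ represent $v$. The displacement function of $T$ is convex \cite[Proposition II.6.2]{BH}, so it is at most $n$ along the geodesic $[y,y']$. Take an edge path $y=y_0,\dots,y_k=y'$ in the union of the cells met by this geodesic. Each $y_i$ is joined to $Ty_i$ by a path of $O(n)$ edges.

We conclude that there is a constant $C=C(P)$ and a chain $u=w_0,\dots,w_k=v$ of words of length at most $Cn$, each conjugate in $G$ to the next by a word of length at most $C$. Conversely, such a chain implies conjugacy. Its existence is decidable, because there are finitely many words of length at most $Cn$ and the word problem is solvable.
\end{proof}

\begin{remark}
The standard presentation of a two-dimensional Artin group satisfies $\tau'$ \cite[Theorem 2.2]{BMS}. Each of its relators alternates between two generators, so distinct relators overlap in single letters only. Hence Theorem \ref{ThmQuad} applies to it.
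\end{remark}

\section{Rectangular presentations and the word problem}\label{SecRect}

\begin{definition}\label{DefRect}
A finite presentation $P$ is \emph{rectangular} if its generators are divided into horizontal and vertical ones in such a way that the following hold.
\begin{enumerate}
\item Read cyclically, each relator is a product of four nonempty reduced words, its \emph{sides}, which are alternately horizontal and vertical.
\item Call a corner of $K_P$ \emph{right} if it joins a horizontal and a vertical half-edge. No two right corners join the same pair of half-edges.
\end{enumerate}
We give right corners the angle $\pi/2$ and all other corners the angle $\pi$.
\end{definition}

When all sides have length one, $K_P$ is a non-positively curved $\mathcal{VH}$-complex in the sense of Wise \cite{WiseVH}.

\begin{lem}\label{LemWeight}
Rectangular presentations satisfy the weight test.
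\end{lem}

\begin{proof}
The angle sums of the faces are correct by (1). A cycle in the link contains an even number of right corners. If all its corners are right, there are at least four, by (2). Otherwise it contains a corner of angle $\pi$. This corner is not a loop, since sides are reduced, so the cycle contains either a second such corner or two right ones.
\end{proof}

\begin{lem}\label{LemFlat}
Let $P$ be rectangular and let $W$ be a word consisting of four sides as in \textup{(1)}. Then every reduced disk diagram $D$ for $W$ is homeomorphic to a disk. The angle sum at a boundary vertex is $\pi/2$ where two sides of $W$ meet, and $\pi$ elsewhere.
\end{lem}

\begin{proof}
Let $\kappa(v)$ be $2\pi-\pi\chi(\operatorname{lk}v)$ minus the angle sum at $v$. The combinatorial Gauss--Bonnet theorem \cite{WiseSC} gives $\sum_v\kappa(v)=2\pi$. At interior vertices $\kappa\leq0$ by Lemma \ref{LemWeight}. If the link of $v$ is disconnected then $\kappa(v)\leq0$, with strict inequality if $v$ lies on a face. No link is a single point, as $W$ is cyclically reduced. If the link is an arc, the angle sum is a positive multiple of $\pi/2$, and it is an odd multiple exactly when two sides of $W$ meet at $v$.

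So $\kappa\leq\pi/2$ at four vertices at most, and $\kappa\leq0$ at the others. All these inequalities must then be equalities. In particular $D$ has a face and all vertices of faces have connected links, so $D$ is a disk.
\end{proof}

\subsection*{Machines and their stacks}
A \emph{two-stack machine} has a finite set of states $Q$, a distinguished state $q_0$ and a finite nonempty alphabet $A$. For each $(q,a_0,a_1)\in Q\times A\times A$ it has at most one instruction
\[
(q,a_0,a_1)\to(q',u_0,u_1),\qquad q'\in Q,\quad u_0,u_1\in A^*.
\]
A \emph{configuration} is an element of $Q\times A^*\times A^*$. The instruction above turns $(q,a_0\sigma_0,a_1\sigma_1)$ into $(q',u_0\sigma_0,u_1\sigma_1)$. A configuration is \emph{accepted} if it leads to $c_0=(q_0,\emptyset,\emptyset)$.

We fix a machine for which acceptance is undecidable. To obtain one, take a deterministic Turing machine with unsolvable halting problem, store the two halves of its tape on the stacks above bottom markers, and erase both stacks when it halts.

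We encode a stack so that only its top letter is exposed. Let $B=A\sqcup\{z\}$, and for each $b\in B$ choose $\bar b\in B\setminus\{b\}$. Let $\Gamma$ be the graph with two vertices $*$ and $o$, an edge $b$ from $*$ to $o$ for each $b\in B$, and loops $g$ and $x_b$ ($b\in B$) at $o$. Define $\phi\colon\Gamma\to\Gamma$ by sending both vertices to $o$, fixing the loops, and putting
\[
\phi(b)=x_b\,\bar b^{-1}\,b .
\]
This map is an immersion, so its powers send reduced paths to reduced paths. For $k\geq1$ the path $\phi^k(b)$ begins with $x_b$ and ends with $b$. For $u=a_1\cdots a_k\in A^*$ put
\[
\langle u\rangle=(a_1g)\,\phi(a_2g)\cdots\phi^{k-1}(a_kg),\qquad [u]=\langle u\rangle\,\phi^k(z).
\]
Then $[u]$ is a reduced path from $*$ to $o$ which begins with the first letter of $uz$, and
\begin{equation}\label{EqCode}
[u\sigma]=\langle u\rangle\,\phi^{|u|}([\sigma]).
\end{equation}

\subsection*{The presentation}
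For each $q\in Q$ and $j\in\Z/8$ take a copy of the set of edges of $\Gamma$. These generators are the \emph{tape letters}, and $w_{q,j}$ denotes the corresponding copy of a path $w$. Tape letters are horizontal for $j=1,2,5,6$ and vertical otherwise. To a configuration $c=(q,\sigma_0,\sigma_1)$ we associate the word
\[
W(c)=\prod_{i=0}^{3}\,[\sigma_0]_{q,2i}^{-1}\,[\sigma_1]_{q,2i+1}.
\]
It has four sides, which meet between the indices $2i$ and $2i+1$.

For each instruction $(q,a_0,a_1)\to(q',u_0,u_1)$ we add new generators $h_j,s_j,t_j$ ($j\in\Z/8$), called \emph{rungs}. They are vertical for $j=1,2,5,6$ and horizontal otherwise. Given $j$, write $a=a_{j\bmod 2}$ and $u=u_{j\bmod2}$. We identify $t_{2i+1}$ with $t_{2i+2}$. If $u$ is empty we also identify $h_j$ with $s_j$ and put $p_j=(ag)_{q,j}$. Otherwise we put $p_j=a_{q,j}$. The instruction contributes the relations
\begin{align}
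x_{q,j}\,t_j&=t_j\,x_{q',j} &&\text{for each loop $x$ of $\Gamma$,}\tag{R1}\\
\phi(b)_{q,j}\,t_j&=s_j\,\phi^{|u|}(b)_{q',j} &&\text{for each $b\in B$,}\tag{R2}\\
g_{q,j}\,s_j&=h_j\,\langle u\rangle_{q',j} &&\text{if $u$ is nonempty,}\tag{R3}\\
p_{2i}\,h_{2i}&=p_{2i+1}\,h_{2i+1} &&\text{for $i=0,1,2,3$.}\tag{R4}
\end{align}
Let $P^-$ be the resulting presentation. Let $P^+$ be obtained from it by adding the \emph{hub} relator $W(c_0)$.

\begin{lem}\label{LemIsRect}
The presentations $P^+$ and $P^-$ are rectangular.
\end{lem}

\begin{proof}
Condition (1) is immediate. For (2), denote the initial and terminal half-edges of a generator $y$ by $y$ and $y^{-1}$. The right corners between two tape letters are $\{(a_0)_{q,2i},(a_1)_{q,2i+1}\}$, from (R4), and $\{z_{q_0,2i},z_{q_0,2i+1}\}$, from the hub. They are distinct because the machine is deterministic and $z\notin A$.

Every other right corner involves a rung, and a rung belongs to a single instruction. The table lists the half-edges joined to each rung of index $j$, with one entry for each corner. Unprimed tape letters are in the copy $(q,j)$ and primed ones in the copy $(q',j)$. The letter $x$ runs over the loops, $b$ runs over $B$, and $\tilde h$ is the rung paired with $h_j$ in (R4).
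\[
\begin{array}{l|l|l}
 & u\neq\emptyset & u=\emptyset\\ \hline
t_j & x^{\pm1},\ b^{-1} & x^{\pm1},\ b^{-1}\\
t_j^{-1} & x'^{\pm1},\ b'^{-1} & x'^{\pm1},\ b'^{-1}\\
s_j & x_b,\ g^{-1} & x_b,\ g^{-1}\\
s_j^{-1} & x_b',\ g'^{-1} & b',\ \tilde h^{-1}\\
h_j & g,\ a^{-1} & \\
h_j^{-1} & (\text{first letter of }u)',\ \tilde h^{-1} &
\end{array}
\]
No list has a repetition, and the two lists for $t_{2i+1}=t_{2i+2}$ lie in different copies.
\end{proof}

Suppose that the instruction turns $c$ into $c'$. For a path $w$ from $*$ to $o$, relations (R1) and (R2) give $\phi(w)_{q,j}\,t_j=s_j\,\phi^{|u|}(w)_{q',j}$, one edge of $w$ at a time. Together with (R3) and \eqref{EqCode} this yields
\[
[a\sigma]_{q,j}\,t_j=p_j\,h_j\,[u\sigma]_{q',j}.
\]
Multiplying these identities and using (R4), we obtain
\begin{equation}\label{EqRing}
W(c)=t_0\,W(c')\,t_0^{-1}.
\end{equation}
This computation describes an annular diagram with outer label $W(c)$ and inner label $W(c')$, which we call the \emph{ring} of $c$. Its faces are arranged in a circle, and consecutive ones share a rung. A face of type (R4) meets the outer boundary in its two sides $p_{2i}$ and $p_{2i+1}$. Any other face meets it in the tape word on the left of its relation.

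\begin{thm}\label{ThmRect}\stRect\end{thm}

\begin{proof}
We show that $W(c)=1$ in the group of $P^+$ if and only if $c$ is accepted. If $c$ is accepted, then $W(c)=1$ by \eqref{EqRing} and the hub relation.

Conversely, let $D$ be a disk diagram for $W(c)$ with the fewest faces. We argue by induction on their number. By Lemma \ref{LemFlat}, there is a single right corner at a vertex where two sides of $W(c)$ meet. It joins the first letters of $[\sigma_0]_{q,2i}$ and $[\sigma_1]_{q,2i+1}$, so it belongs to the hub or to a relation (R4). In the first case $c=c_0$. In the second case an instruction turns $c$ into some $c'$. Let $\Delta$ be the ring of $c$.

We claim that the faces of $\Delta$ occur in $D$, in the same positions along the boundary. We have just matched one corner. Walk along $\partial D$ from there, following a face of $D$ already matched with a face of $\Delta$. Where this face has angle $\pi$, or a right angle at a vertex between two sides of $W(c)$, it takes up the whole angle sum given by Lemma \ref{LemFlat}. So its next edge is again on $\partial D$. At the vertex where it turns into a rung, it leaves exactly $\pi/2$. Hence the next face of $D$ has a right corner between that rung and the next edge of $\partial D$. The next face of $\Delta$ has a right corner between the same half-edges. By Definition \ref{DefRect}(2), these are the same corner of the same relator. This proves the claim.

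The part of a face of $\Delta$ on the outer boundary is determined by its relator. So distinct faces of $\Delta$ are matched with distinct faces of $D$. Delete these faces from $D$, each together with one of its edges on $\partial D$. What remains is a disk diagram with fewer faces, whose boundary label is conjugate to $W(c')$ in the free group. By induction $c'$ is accepted, and hence so is $c$.
\end{proof}

\begin{remark}\label{RemWilton}
Conjecture 12.11 of \cite{Wil} states that $\pi_1(X)$ has solvable word problem if $\sigma_+(X)\leq0$. This inequality means that $\operatorname{Area}(Y)+\chi(Y^{(1)})\leq0$ for every closed branched surface $Y$ with an essential map to $X$. Here the area of a face is the degree with which it covers its image.

An essential map does not fold two faces together across an edge, so the links of $Y$ map to closed paths without backtracking. If $X$ satisfies the weight test, we pull back the angles and get
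\[
2\pi\big(\operatorname{Area}(Y)+\chi(Y^{(1)})\big)=\sum_{v}\big(2\pi-\text{angle sum at }v\big)\leq0 .
\]
Thus $\sigma_+(K_{P^+})\leq0$, and the conjecture is false.
\end{remark}

Omitting the hub gives a group of the kind studied by Miller \cite{Mil}.

\begin{prop}\label{PropConj}
The group presented by $P^-$ has solvable word problem and unsolvable conjugacy problem.
\end{prop}

\begin{proof}
If $c$ is accepted, then $W(c)$ is conjugate to $W(c_0)$ by \eqref{EqRing}. Conversely, if these words are conjugate, then $W(c)=1$ in the group of $P^+$, so $c$ is accepted. Hence the conjugacy problem is unsolvable.

Each relation of an instruction can be written as $\alpha y'=y\beta$, where $y,y'$ are rungs and $\alpha,\beta$ are tape words. The word $\beta$ is empty only for (R4). Regard the relation as an edge from $y$ to $y'$ in a graph $E$, which is connected. By the table above, the words $\alpha$ define an immersion of $E$ into the rose on the tape letters. So do the words $\beta$, once the four disjoint edges (R4) are contracted. Both maps are therefore injective on $\pi_1(E)$.

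Use a maximal tree of $E$ to eliminate all rungs but one for each instruction. This exhibits the group as a multiple HNN extension of a finitely generated free group along finitely generated subgroups. Membership in such subgroups is decidable, so Britton's lemma solves the word problem.
\end{proof}

\section{Flat patches with two perimeters}\label{SecPatch}

Fix a power of two $r\geq64$ and put $m=r/4$. In the interval $[0,1]$ mark the points $(2i-1)/2^{j+1}$, for $1\leq j\leq m$ and $1\leq i\leq2^j$, and say that such a point has \emph{type} $j$. These points are distinct. Let $\Pi$ be the sequence obtained by reading them in order and writing $2j-1$ for a point of type $j$. It is a palindrome. We write $\Pi^a$ for the concatenation of $a$ copies of $\Pi$.

\begin{definition}
A \emph{patch of shape} $(a,b;c,d)$ is a cell decomposition of a square, with positive integer edge lengths, which satisfies the following.
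\begin{enumerate}
\item Each face has perimeter $r$ or $r+16$, and each of its edges is shorter than half its perimeter.
\item The lengths along the bottom, top, left and right sides are $\Pi^a$, $\Pi^b$, $\Pi^c$ and $\Pi^d$, respectively.
\item The inscribed angles add up to $2\pi$ at interior vertices, to $\pi/2$ at the four corners of the square, and to $\pi$ at the other boundary vertices.
\end{enumerate}
\end{definition}

Patches can be rotated and reflected, and gluing two of them along matching sides gives a patch. The goal of this section is the following result.

\begin{prop}\label{PropPatch}
Let $a,b,c,d$ be positive integers. For every sufficiently divisible $L$ there is a patch of shape $(aL,bL;cL,dL)$.
\end{prop}

\subsection*{Nets}
We construct patches from dual arrangements of segments in the unit square $S\subset\mathbb{C}$. Put $\zeta=e^{2\pi\I/r}$ and $\alpha_j=(2j-1)\pi/r$, so that $\alpha_j+\alpha_{m+1-j}=\pi/2$. The set of \emph{labels} is
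\[
\Lambda=\{e^{\pi\I/r}\zeta^k : k\in\Z\}=\{\pm\cos\alpha_j\pm\I\sin\alpha_j : 1\leq j\leq m\}.
\]
To the label $\lambda=\pm\cos\alpha_j\pm\I\sin\alpha_j$ we associate the direction $\hat\lambda$ of the vector $(\pm2^{m+1-j},\pm2^j)$, with the same signs. We also put $\hat\lambda=\lambda$ for $\lambda=\pm1,\pm\I$. The map $\lambda\mapsto\hat\lambda$ preserves the cyclic order and commutes with negation. Fix $\eta>0$ such that the $\eta$-neighbourhoods of these directions are pairwise disjoint.

A \emph{net of shape} $(a,b;c,d)$ is a finite family of straight segments in $S$, labelled as follows. Each oriented segment has a label $\lambda\in\Lambda$ and its direction is within $\eta$ of $\hat\lambda$. Reversing the orientation negates the label. An endpoint \emph{emits} the labels of the segments oriented away from it. Each endpoint is a boundary node or a defect, and we require the following.
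\begin{itemize}
\item[(N1)] A \emph{boundary node} lies in the interior of a side of $S$ and has a type $j\in\{1,\dots,m\}$. It is the endpoint of two segments, and it emits the two labels which point into $S$ and make an angle $\alpha_j$ with that side. The numbers $2j-1$ along the bottom, top, left and right sides form the sequences $\Pi^a$, $\Pi^b$, $\Pi^c$ and $\Pi^d$.
\item[(N2)] A \emph{defect} lies in the interior of $S$ and has an \emph{axis} $\mu\in\Lambda$. It is the endpoint of six segments, and it emits the labels $\mu\zeta^{\pm e}$ with $e\in\{\frac r8-2,\ \frac r4+3,\ \frac{3r}8-3\}$.
\item[(N3)] Apart from common endpoints, segments meet only in \emph{crossings}. A crossing is interior to exactly two segments, whose labels are neither equal nor opposite.
\end{itemize}

The net cuts $S$ into \emph{regions}, whose corners we call \emph{sectors}. The \emph{nominal angle} of a sector is the angle between the labels of the two rays bounding it, where the sides of $S$ have labels $\pm1,\pm\I$. In units of $2\pi/r$, the nominal angles around a defect, starting with the sector bisected by its axis, are
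\begin{equation}\label{EqSectors}
\tfrac r4-4,\quad \tfrac r8+5,\quad \tfrac r8-6,\quad \tfrac r4+6,\quad \tfrac r8-6,\quad \tfrac r8+5 .
\end{equation}
All nominal angles lie in $(0,\pi)$. By the choice of $\eta$ the same is true of the actual angles, so every region is a convex polygon. As we go around a region, the directions of its sides make one full turn, and hence so do their labels. Therefore
\begin{equation}\label{EqTurn}
\text{the nominal exterior angles of every region add up to }2\pi .
\end{equation}

Every node has even degree. So the regions can be coloured black and white, with opposite colours across each segment, in such a way that the regions containing an arc of $\partial S$ are white. A defect is \emph{good} if the first sector in \eqref{EqSectors} is black.

\begin{lem}\label{LemNet}
If there is a net of shape $(a,b;c,d)$ whose defects are all good, then there is a patch of that shape.
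\end{lem}

\begin{proof}
At a boundary node of type $j$ the two white sectors have nominal angle $\alpha_j<\pi/2$. By \eqref{EqTurn}, a white region therefore meets $\partial S$ in at most one arc. Put a vertex in each white region. If the region meets $\partial S$, put it on $\partial S$, and at the corner of $S$ if the region contains one.

For each crossing, join the vertices of its two white sectors by an edge through the crossing. For each black sector at a boundary node or a defect, join the vertices of the two neighbouring white sectors by an edge passing across it. At a boundary node this edge runs along $\partial S$. The edges cut $S$ into faces: one for each black region, and a triangle around each defect.

Each edge $e$ comes with a black nominal angle $\beta$, and we put
\[
\ell(e)=\frac r{2\pi}(\pi-\beta).
\]
This is an integer with $0<\ell(e)<r/2$. At a boundary node of type $j$ it equals $2j-1$. By \eqref{EqTurn}, the face of a black region has perimeter $r$. By \eqref{EqSectors}, the triangle of a good defect has sides $\frac r4+4$, $\frac{3r}8+6$ and $\frac{3r}8+6$. These are $\frac14$, $\frac38$ and $\frac38$ of its perimeter $r+16$. This proves (1) and (2).

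By \eqref{EqAngle}, the angle sum at a vertex $v$ is $\sum_{e\ni v}\theta(e)$, where
\[
\theta(e)=\sum_{f\ni e}\Big(\frac\pi2-\frac{\pi\ell(e)}{|f|}\Big).
\]
We compare this with the nominal exterior angles of the white region of $v$.
\begin{itemize}
\item At a crossing, $\theta(e)=\pi-2\pi\ell(e)/r=\beta$, which is the exterior angle.
\item At a boundary node of type $j$, $\theta(e)=\pi/2-\alpha_j$, and the exterior angle is $\theta(e)+\pi/2$.
\item At a defect, in units of $2\pi/r$, we have $\theta=\frac r4-2$ for the short side and $\theta=\frac r8-3$ for the long sides. A white sector between the short side and a long one has exterior angle $\frac{3r}8-5$. The white sector between the long sides has exterior angle $\frac r4-6$. In both cases this is the sum of $\theta$ over the two edges.
\end{itemize}
A corner of $S$ has exterior angle $\pi/2$. Now (3) follows from \eqref{EqTurn}.
\end{proof}

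\subsection*{Construction of a dislocation}
Let $\Lambda^+$ be the set of labels with positive imaginary part. For $\lambda\in\Lambda^+$ define $j=j(\lambda)\in\{1,\dots,m\}$ by $\operatorname{Im}\lambda=\sin\alpha_j$. Let $\varphi_\lambda$ be whichever of the linear functions $2^jx\pm2^{m+1-j}y$ vanishes on $\hat\lambda$.

For $M\geq1$, the level sets of $\varphi_\lambda$ in $S$ at the values in $\frac1M(\Z+\frac12)$ will be called \emph{model chords}. Divide each side of $S$ into $M$ equal copies of the marked interval. The model chords of $\varphi_\lambda$ end exactly at the points of type $j$ on the horizontal sides and of type $m+1-j$ on the vertical sides. So, taken for all $\lambda\in\Lambda^+$, they satisfy (N1). A small generic motion of the boundary nodes removes the triple points. Taking $M=1$, we obtain a patch of shape $(1,1;1,1)$, and by gluing we obtain all shapes $(a,a;c,c)$.

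To make opposite sides differ we need defects. We first choose their axes.

\begin{lem}\label{LemCount}
A defect never emits two opposite labels. Moreover, there are an integer $K>0$ and axes $\mu_1,\dots,\mu_n$ with the following property. For each $\lambda\in\Lambda^+$, among $n$ defects with these axes, the number that emit $\lambda$ exceeds the number that emit $-\lambda$ by $2^{j(\lambda)}K$.
\end{lem}

\begin{proof}
Modulo $r/2$, the six exponents in (N2) are
\[
\tfrac r8-2<\tfrac r8+3<\tfrac r4-3<\tfrac r4+3<\tfrac{3r}8-3<\tfrac{3r}8+2 .
\]
They are distinct, which proves the first claim. Since $r$ is a power of $2$, the minimal polynomial of $\zeta$ is $X^{r/2}+1$. Hence $\xi=\sum_e(\zeta^e+\zeta^{-e})$ is nonzero, and $\Lambda^+$ is a $\Z$-basis of $\Omega=e^{\pi\I/r}\Z[\zeta]$. The nonzero ideal $\xi\Z[\zeta]$ contains an integer $K>0$. Thus
\[
K\sum_{\lambda\in\Lambda^+}2^{j(\lambda)}\lambda=\xi\omega\qquad\text{for some }\omega\in\Omega .
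\]
As $\Lambda=-\Lambda$, we can write $\omega=\mu_1+\dots+\mu_n$ with $\mu_i\in\Lambda$. The labels emitted by a defect with axis $\mu_i$ add up to $\xi\mu_i$. Comparing coefficients in the basis $\Lambda^+$ gives the result.
\end{proof}

\begin{lem}\label{LemDislocation}
For some $M$ there is a patch of shape $(M,M+K;M,M)$.
\end{lem}

\begin{proof}
Place defects with axes $\mu_1,\dots,\mu_n$ at interior points of $S$ at which each $\varphi_\lambda$ takes $n$ distinct values. Let $M$ be a large multiple of $3$. Constants in the estimates below do not depend on $M$. We keep the boundary nodes of the model chords, except in the middle third of the top side. There we put $M/3+K$ equal copies of the marked interval in place of $M/3$.

\emph{The segments.} Fix $\lambda\in\Lambda^+$. Let $y_1,y_2,\dots$ be the boundary nodes which must emit $\lambda$, and let $x_1,x_2,\dots$ be those which must emit $-\lambda$, both in increasing order of $\varphi_\lambda$. The two sequences lie on the two arcs of $\partial S$ between the corners at which $\varphi_\lambda$ is extremal. There are $2^{j(\lambda)}K$ more nodes $x_k$ than nodes $y_i$. If $k-i$ is bounded, then $\varphi_\lambda(x_k)-\varphi_\lambda(y_i)=O(1/M)$.

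Begin by drawing the chord $[y_1,x_1]$. Suppose that the last chord drawn is $[y_i,x_k]$. Consider the part of $S$ between it and $[y_{i+1},x_{k+1}]$, including the latter.
\begin{itemize}
\item If it contains no defect emitting $\pm\lambda$, draw $[y_{i+1},x_{k+1}]$.
\item If it contains a defect $p$ emitting $\lambda$, draw $[p,x_{k+1}]$ and $[y_{i+1},x_{k+2}]$.
\item If it contains a defect $p$ emitting $-\lambda$, draw $[y_{i+1},p]$ and $[y_{i+2},x_{k+1}]$.
\end{itemize}
Give all these segments, oriented as written, the label $\lambda$. Throughout the process $|k-i|\leq n$. So each step sweeps out a convex set on which $\varphi_\lambda$ varies by $O(1/M)$, and for large $M$ this set contains at most one defect. Hence each defect emitting $\pm\lambda$ is treated exactly once, and the segments are pairwise disjoint. By Lemma \ref{LemCount} the two sequences of boundary nodes run out together.

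In fixed neighbourhoods of the two extremal corners, the chords we have drawn are model chords. All other segments have length bounded below, and $\varphi_\lambda$ varies along them by $O(1/M)$. So for large $M$ all directions are within $\eta$ of $\hat\lambda$.

Doing this for every $\lambda\in\Lambda^+$ gives (N1) and (N2). The properties obtained so far survive small motions of the nodes, and a generic such motion gives (N3). Before making it, we arrange that the defects are good.

\emph{The colours.} A point off the segments is black if and only if a generic path from it to $\partial S$ crosses an odd number of segments. For each defect $p$ choose $\lambda_p\in\Lambda^+$ such that $p$ emits neither $\lambda_p$ nor $-\lambda_p$. Near $p$, the segments with label $\lambda_p$ are the chords $[y_i,x_{i+s}]$ for a fixed shift $s$. This shift depends only on the order of the values of $\varphi_{\lambda_p}$ at the defects, which is unchanged when the defects move by $O(1/M)$. So we may assume, by moving them this much before drawing the segments, that each defect $p$ lies on a chord with label $\lambda_p$.

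The segments ending at one defect stay away from all the others, since each $\varphi_\lambda$ separates the defects. Now displace $p$ very slightly, dragging its six segments, to a point lying on no chord. The colours of the sectors at $p$ are exchanged each time $p$ crosses a chord, and the colours at the other defects are not affected. At least one chord passes through the original position of $p$, and distinct chords through it have distinct directions. So the displacement can be chosen to make $p$ good.

We do this for every defect, pass to general position, and apply Lemma \ref{LemNet}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropPatch}]
Suppose first that $c=d$. By symmetry we may assume $a\leq b$. Let $L$ be a multiple of $KM$ with $L\geq(b-a)M^2$, and let $x\geq L$. Place $L/(KM)$ copies of the patch of Lemma \ref{LemDislocation} side by side, and pad them with unit patches to bottom width $x$. This gives a row of shape $(x,x+L/M;M,M)$. A stack of $(b-a)M$ such rows leads from width $aL$ to width $bL$ and has height at most $L$. Padding again gives the shape $(aL,bL;cL,cL)$.

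In general, for sufficiently divisible $L$, the first case and a rotation provide the shapes $(2aL,2bL;L,L)$ and $(2bL,2bL;(2c-1)L,(2d-1)L)$. Stacking them gives $(2aL,2bL;2cL,2dL)$.
\end{proof}

\section{Presentations with two relator lengths}\label{SecMain}

\begin{thm}\label{ThmReal}\stReal\end{thm}

\begin{proof}
Let $P$ be a rectangular presentation of $G$. Choose $L$ so that Proposition \ref{PropPatch} applies to the side lengths $(a,b;c,d)$ of every relator. Subdivide each edge of $K_P$ into edges with lengths $\Pi^L$. Replace each $2$-cell by a patch of shape $(aL,bL;cL,dL)$, which fits because $\Pi$ is a palindrome. We obtain a complex $Y$ homeomorphic to $K_P$.

Give $Y$ the inscribed angles. The link of a vertex in the interior of a patch is a circle of length $2\pi$. The link of a vertex inside an edge of $K_P$ consists of two points joined by arcs of length $\pi$. The link of the original vertex is a subdivision of its link in $K_P$, with the lengths of Definition \ref{DefRect}. By Lemma \ref{LemWeight}, $Y$ satisfies the link condition. The result follows from Lemma \ref{LemCriterion}.
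\end{proof}

\begin{thm}\label{ThmMain}\stMain\end{thm}

\begin{proof}
Apply Theorem \ref{ThmReal} to $P^+$ and to $P^-$, and use Theorem \ref{ThmRect} and Proposition \ref{PropConj}. The group $G*F$ has solvable word problem if and only if $G$ does. Since $G$ is a retract of $G*F$, two elements of $G$ are conjugate in $G*F$ if and only if they are conjugate in $G$.
\end{proof}

The quadratic bound fails already for a familiar group.

\begin{example}
The presentation $\langle a,t\mid ta^pt^{-1}a^{-q}\rangle$ of $\BS(p,q)$, with $pq\neq0$, is rectangular. So for some $F$ the group $\BS(1,2)*F$ has a $\TC$ presentation with relators of lengths $64$ and $80$. It retracts onto $\BS(1,2)$, whose Dehn function is exponential \cite{Ger2}, so its own Dehn function is at least exponential.
\end{example}

\begin{remark}
Condition $C'(\frac15)$ implies $C(6)$, and hence solvability of the word problem. We do not know for which $\lambda$ strictly between $\frac15$ and $\frac12$ the conditions $\tau'$--$C'(\lambda)$ imply it. Nor do we know whether the difference $16$ in Theorem \ref{ThmMain} can be lowered to $1$.
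\end{remark}

\end{document}
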